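\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}

\title[Boundary clusters for the Brezis--Nirenberg problem]{Boundary clusters for the Brezis--Nirenberg problem in all dimensions $N\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions of $-\Delta u=|u|^{4/(N-2)}u+\e u$ in $\Om$, $u=0$ on $\partial\Om$, which as $\e\to0^+$ consist of a non-degenerate solution $u_0$ of the limit problem and $k$ negative bubbles near the boundary. For $N\ge6$ they exist for every $k$, up to the sign of $u_0$, with no assumption on $\partial_\nu u_0$. If $u_0>0$ and $k\ge2$, the bubbles can cluster at a non-degenerate critical point of $|\partial_\nu u_0|$ if and only if $N\ge6$ and the point is not a local minimum. For $N=3,4,5$ we construct domains carrying boundary clusters of any prescribed size over a sign-changing $u_0$.
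\end{abstract}
\maketitle

\section{Introduction}

This paper concerns sign-changing solutions of the Brezis--Nirenberg problem
\begin{equation}\label{BN}\tag{BN}
-\Delta u=|u|^{\frac4{N-2}}u+\e u\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
which develop several peaks at one boundary point as $\e\to0^+$. Throughout, $\Om\subset\R^N$ is smooth, bounded and connected, and $N\ge3$.

Positive solutions were found in \cite{BN}, and their concentration is described in \cite{Han,Rey,MP,KL}. Their peaks stay away from each other and from the boundary \cite{KL}. Sign-changing solutions, whose existence was studied for instance in \cite{CSS,DS}, are less rigid: they can form towers \cite{Pr}, as well as many patterns with distinct interior peaks (see \cite{PRV} for recent examples). In all these blow-up results the peaks are modelled on the bubbles
\[
U_{\de,\xi}(x)=\alpha_N\Big(\frac{\de}{\de^2+|x-\xi|^2}\Big)^{\frac{N-2}2},\qquad \alpha_N=[N(N-2)]^{\frac{N-2}4}.
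\]

Let $u_0\ne0$ solve \eqref{BN} with $\e=0$. A positive $u_0$ exists when $\Om$ has non-trivial $\mathbb Z_2$-homology \cite{BC}. We call $u_0$ \emph{non-degenerate} if $\cL=-\Delta-\frac{N+2}{N-2}|u_0|^{4/(N-2)}$ has trivial kernel in $H^1_0(\Om)$. We write $\nu$ for the \emph{inner} unit normal, $d(x)=\operatorname{dist}(x,\partial\Om)$, $P$ for the orthogonal projection onto $H^1_0(\Om)$, and
\[
a=\partial_\nu u_0\quad\text{on }\partial\Om .
\]
Solutions $u_\e$, given for all small $\e>0$ or along a sequence $\e\to0^+$, form a \emph{$k$-bubble family over $u_0$} if
\begin{equation}\label{family}
u_\e=u_0-\sum_{i=1}^kPU_{\de_i,\xi_i}+o(1)\ \text{ in }H^1_0(\Om),\qquad \de_i/\de_j=O(1),\qquad \de_i=o(\ell),
\end{equation}
where $\ell$ is the least of the numbers $d(\xi_i)$ and $|\xi_i-\xi_j|$, $i\ne j$. The family is a \emph{$k$-cluster at $\xi_0$} if all the $\xi_i$ tend to $\xi_0$.

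For a non-degenerate $u_0>0$, Vaira \cite{Va} found one-bubble families at non-degenerate critical points of $a$. The closest work to ours is that of Musso, Rocci and Vaira \cite{MRV}. Their theorem asserts the existence of $k$-clusters when $N\ge7$ and $\xi_0$ is a non-degenerate local maximum of $a$. They leave open whether clusters exist for $N=4,5,6$, and expect any such clusters to have a different form. On the side of non-existence, Cheikh Ali and Premoselli \cite{CP} exclude one bubble on top of a least energy solution for $N\le5$, for equations with a potential.

We answer the question of \cite{MRV} in every dimension, and we determine which non-degenerate critical points carry clusters. For $N\ge6$ put
\[
\alpha=\frac{2(N-1)}{N^2-6N+4},\qquad\beta=\frac{N-2}{N^2-6N+4},\qquad\gamma=\frac N{N+2}\,\beta .
\]
The exponents $\alpha$ and $\beta$ are those of \cite{Va}. Our first result includes $N=6$ and needs neither a Hessian condition nor a sign for $u_0$.

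\begin{thm}\label{T1}
Let $N\ge6$, $k\ge1$, and let $u_0$ be non-degenerate. Let $D\subset\partial\Om$ be open and non-empty, with $a>0$ on $\overline D$ and $\sup_{\partial D}a<a_D:=\max_{\overline D}a$. For all small $\e>0$ there are sign-changing solutions of \eqref{BN} forming a $k$-bubble family over $u_0$. The points $\xi_i$ approach $\{x\in D:a(x)=a_D\}$, and
\begin{equation}\label{rates}
\e^{-\alpha}\de_i\to d_*,\qquad\e^{-\beta}d(\xi_i)\to s_*,
\end{equation}
where $d_*,s_*>0$ depend only on $N$ and $a_D$. In particular:
\begin{itemize}
\item[(i)] such families always exist over $u_0$ or over $-u_0$;
\item[(ii)] there is a $k$-cluster at every strict local maximum $\xi_0$ of $a$ with $a(\xi_0)>0$, however degenerate.
\end{itemize}
\end{thm}

The second result shows that the range $N\ge6$ is optimal, and that saddle points carry clusters while minima do not.

\begin{thm}\label{T2}
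Let $u_0$ be positive and non-degenerate.
\begin{itemize}
\item[(i)] If $N\le5$, there is no $k$-bubble family over $u_0$ for any $k\ge1$.
\item[(ii)] Let $N\ge6$. If there is a $k$-cluster at $\xi_0\in\partial\Om$, then $\xi_0$ is a critical point of $a$. The cluster satisfies \eqref{rates}, with $a(\xi_0)$ in place of $a_D$, and $|\xi_i-\xi_j|\ge c\,\e^\gamma$ for $i\ne j$.
\item[(iii)] Let $N\ge6$, $k\ge2$, and let $\xi_0$ be a non-degenerate critical point of $a$. A $k$-cluster at $\xi_0$ exists if and only if $\xi_0$ is not a local minimum of $a$. In that case one exists for all small $\e$, and every $k$-cluster at $\xi_0$ satisfies $|\xi_i-\xi_0|\le C\e^\gamma$.
\end{itemize}
\end{thm}

Boundary clusters nevertheless exist in the remaining dimensions, once $u_0$ is allowed to change sign.

\begin{thm}\label{T3}
Let $N\in\{3,4,5\}$ and $k\ge1$. There are a smooth bounded domain $\Om\subset\R^N$, a non-degenerate sign-changing $u_0$ and a point $\xi_0\in\partial\Om$ such that \eqref{BN} has, for all small $\e>0$, sign-changing solutions forming a $k$-cluster over $u_0$ at $\xi_0$. Here $\de_i\asymp\e^{(N+1)/(N-2)}$ and $|\xi_i-\xi_0|\asymp\e^{1/2}$.
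\end{thm}

\begin{rem}
Theorem \ref{T2} confirms the existence of the clusters of \cite{MRV} but corrects their size. In the arXiv version of that paper, Theorem 1.1 places the centres within $O(\e^\beta)$ of $\xi_0$, and Theorem 2.1 places them at mutual distance of order $\e^{\beta(N-2)/N}$. For $k\ge2$ bubbles of comparable heights, neither is compatible with Theorem \ref{T2}. The expansion in \cite{MRV} takes the interaction of two bubbles to be $|\xi_i-\xi_j|^{2-N}$. Near the boundary the regular part of the Green function cancels this term, and what remains has order $d(\xi_i)d(\xi_j)|\xi_i-\xi_j|^{-N}$. We use no result of \cite{MRV}.
\end{rem}

\begin{rem}\label{kelvin}
Theorem \ref{T1}(ii) applies to almost every inverted image of $\Om$. The Kelvin transform centred at $y\notin\overline\Om$ preserves non-degenerate solutions of the limit problem and multiplies $a(x)$ by $|x-y|^N$. The function $y\mapsto\max_x|a(x)|^{2/N}|x-y|^2$ is convex, hence differentiable almost everywhere. At a point of differentiability all maximizers $x$ give the same value and the same gradient $2|a(x)|^{2/N}(y-x)$, so there is only one.
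\end{rem}

Some restrictions remain. We always assume that $u_0$ is non-degenerate, Theorem \ref{T2} concerns bubbles of comparable heights, and the domain in Theorem \ref{T3} depends on $k$.

The ansatz comes from \cite{Va,MRV} and the reduction scheme from \cite{Rey,MP}. Computing the reduced equations by local Pohozaev identities is a known device, see \cite{PWY}. Clusters produced by a balance between confinement and repulsion appear in \cite{PV,TV} for Yamabe-type equations. Section \ref{low} uses thin tubes as in \cite{Da} and a Runge argument as in \cite{Lax}.

Sections \ref{setting}--\ref{energy} carry out one reduction, valid for all $N\ge3$ and with no prescribed rates. Section \ref{exist} contains the existence results for $N\ge6$, Section \ref{nec} the necessary conditions, and Section \ref{low} the proof of Theorem \ref{T3}.

\section{The setting of the problem}\label{setting}

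Put $p=\frac{N+2}{N-2}$, $q=p-1$ and $f(u)=|u|^qu$. We write $|\cdot|_s$ for the $L^s$ norm, $|\cdot|_*=|\cdot|_{2N/(N+2)}$ and $\|u\|=|\nabla u|_2$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. Solutions of \eqref{BN} are the critical points of
\[
J(u)=\frac12\|u\|^2-\frac1{p+1}\int_\Om|u|^{p+1}-\frac\e2\int_\Om u^2 .
\]
Fix a non-degenerate $u_0$. The implicit function theorem in H\"older spaces gives solutions $v=v_\e$ of \eqref{BN} with
\begin{equation}\label{v}
v=u_0+\e\dot v+o(\e)\ \text{ in }C^2(\overline\Om),\qquad\dot v=\cL^{-1}u_0 .
\end{equation}
By Schauder estimates they are bounded in $C^3(\overline\Om)$.

Let $G(x,y)=|x-y|^{2-N}-H(x,y)$ be the Dirichlet Green function, so that $-\Delta G(\cdot,y)$ is $\omega=(N-2)|\mathbb S^{N-1}|$ times the Dirac mass at $y$. By \cite{Zh,GW},
\begin{equation}\label{G}
G\asymp|x-y|^{2-N}\min\Big\{1,\frac{d(x)d(y)}{|x-y|^2}\Big\},\qquad
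|\nabla_xG|\lesssim|x-y|^{1-N}\min\Big\{1,\frac{d(y)}{|x-y|}\Big\}.
\end{equation}
The Green function of $\{\zeta_N>0\}$ is $G_0(\zeta,\zeta')=|\zeta-\zeta'|^{2-N}-|\zeta-\bar\zeta'|^{2-N}$, where the bar denotes reflection. Points near the boundary are written $\xi=x+s\nu(x)$ with $x\in\partial\Om$ and $s=d(\xi)$.

\begin{lem}\label{green}
The following hold uniformly along $\partial\Om$.
\begin{itemize}
\item[(i)] Identify $\nu(x)$ with $e_N$. As $R\to0$, $R^{N-2}G(x+R\zeta,x+R\zeta')\to G_0(\zeta,\zeta')$ locally smoothly off the diagonal, up to the boundary. The regular parts converge locally smoothly in the open half-space.
\item[(ii)] If $s_1+s_2\ll|x_1-x_2|\to0$, then
\[
\nabla_{x_1}G(\xi_1,\xi_2)=-2N(N-2)s_1s_2\,\frac{x_1-x_2+o(|x_1-x_2|)}{|x_1-x_2|^{N+2}} .
\]
\item[(iii)] $|\nabla_x[H(\xi,\xi)]|\lesssim s^{3-N}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The bounds \eqref{G} and boundary Schauder estimates in both variables give compactness. The maximum principle identifies the limit.

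(ii) Apply (i) with $R=|x_1-x_2|$, in the coordinates $(x_i,s_i)$. The rescaled function vanishes on $s_1=0$ and on $s_2=0$, so its quotient by $s_1s_2$ converges in $C^1$. On the boundary, $G_0/(s_1s_2)$ equals $2(N-2)|x_1-x_2|^{-N}$.

(iii) Let $x=0$, write the boundary as $y_N=\frac12\langle Sy',y'\rangle+O(|y'|^3)$, and let $e$ be a unit tangent vector. The field $Y(y)=(e-y_NSe,\langle Se,y'\rangle)$ generates rigid motions and satisfies $Y\cdot\nu=O(|y|^2)$ on $\partial\Om$. Moreover $Y(\xi)$ is the derivative of $x+s\nu(x)$ in the direction $e$. By invariance under rigid motions and Hadamard's variational formula, the derivative of $H(\xi,\xi)$ along $Y(\xi)$ is a constant multiple of $\int_{\partial\Om}|\nabla_yG(y,\xi)|^2\,Y\cdot\nu$. By \eqref{G} this is bounded by $C\int_{\partial\Om}s^2(s+|y|)^{-2N}|y|^2\lesssim s^{3-N}$.
\end{proof}

We look for solutions close to
\[
W=v-V,\qquad V=\sum_{i=1}^kPU_i,\qquad U_i=U_{\de_i,\xi_i}.
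\]
Put $\mu_i=\alpha_N\de_i^{(N-2)/2}$, $\de=\de_1$, $\mu=\mu_1$ and $\bar d=\max_id(\xi_i)$. Given an auxiliary radius $r\in(0,\ell]$, set
\[
B_i=B(\xi_i,r/2),\qquad\kappa=\de/r,\qquad M=\mu r^{2-N},\qquad\vartheta=\kappa^{\frac{N-2}2}.
\]
Thus $\vartheta\asymp Mr^{(N-2)/2}$ and $\vartheta^2\asymp\mu M$. We call the parameters \emph{admissible} if, for a fixed constant $C_0$,
\begin{equation}\label{adm}
\de_i/\de_j\le C_0,\qquad|v|+r|\nabla v|\le C_0M\text{ on each }B_i,\qquad\bar d\le C_0M\text{ if }N\ge6,
\end{equation}
and $\kappa+\e$ is small enough in terms of $C_0$. Below, the parameters are admissible and constants may depend on $C_0$.

On $B_i$ write $W=-U_i+h_i$, and define
\[
g_i=v+\mu_iH(\cdot,\xi_i)-\sum_{j\ne i}\mu_jG(\cdot,\xi_j).
\]
The function $U_j-PU_j-\mu_jH(\cdot,\xi_j)$ is harmonic, with boundary values $O(\mu\de^2r^{-N})$. The maximum principle and interior gradient estimates therefore give, on $B_i$,
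\begin{equation}\label{h}
|g_i|+r|\nabla g_i|\lesssim M\lesssim U_i,\qquad|h_i-g_i|+r|\nabla(h_i-g_i)|\lesssim\kappa^2M .
\end{equation}

\section{Reduction to a finite dimensional problem}

The size of the error is measured by
\[
\cR=\vartheta^2+\mu\quad(N\le5),\qquad\cR=\kappa^{\frac{N+2}2}|\log\kappa|+\e\de^2|\log\de|\quad(N\ge6).
\]
We have $|U_i|_*\lesssim\mu$ for $N\le5$ and $|U_i|_*\lesssim\de^2|\log\de|$ for $N\ge6$, the norms being taken on $\Om$. Since $U_i\gtrsim M$ on $B_i$, in all dimensions
\begin{equation}\label{small}
\kappa^2\vartheta\lesssim\cR,\qquad\e r^2\vartheta\lesssim\e|U_i|_*\lesssim\cR .
\end{equation}

\begin{prop}\label{error}
$\|J'(W)\|_{H^{-1}}\lesssim\cR$.
\end{prop}

\begin{proof}
We have $J'(W)=\e V-R$ with $R=f(W)-f(v)+\sum_iU_i^p$. Since $0\le PU_i\le U_i$, \eqref{small} gives $|\e V|_*\lesssim\cR$.

On $B_i$, \eqref{h} gives $|R|\lesssim MU_i^q$. The $*$-norm of this function on $B_i$ is $O(\kappa^{N-2})$ if $N\le5$, $O(\kappa^4|\log\kappa|)$ if $N=6$, and $O(\kappa^{(N+2)/2})$ if $N\ge7$.

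Outside the balls, $U_i^p$ has $*$-norm $O(\kappa^{(N+2)/2})$. If $N\le5$, we conclude from $|f(W)-f(v)|\lesssim V+V^p$.

If $N\ge6$, then $p\le2$ and $|f(W)-f(v)|\lesssim(|v|V)^{p/2}+V^p$. By \eqref{G}, $G(x,y)\lesssim d(y)|x-y|^{1-N}$. Also $d(y)U_i^p(y)\lesssim\bar d\mu\de(\de+|y-\xi_i|)^{-N-1}$. Green's formula then gives
\[
PU_i(x)\lesssim\bar d\mu(\de+|x-\xi_i|)^{1-N}.
\]
Combining this with $PU_i\le U_i$ and $|v(x)|\lesssim\bar d+|x-\xi_i|$, we get $|v|PU_i\lesssim\bar dU_i$. Finally,
\[
|(\bar dU_i)^{p/2}|_*\lesssim(\mu\bar d)^{p/2}|\log\de|\lesssim(\mu\bar d)^{p/2}|\log(\mu\bar d)|\lesssim\kappa^{\frac{N+2}2}|\log\kappa|,
\]
because $\mu\bar d\lesssim\mu M\asymp\kappa^{N-2}$.
\end{proof}

Let $Z_i^0=\de_i\partial_{\de_i}U_i$ and $Z_i^j=\de_i\partial_{\xi_i^j}U_i$ for $1\le j\le N$, and let $\cK$ be the span of all the $PZ_i^j$. As $\kappa\to0$, their Gram matrix tends to a positive diagonal matrix.

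\begin{prop}\label{red}
In a ball of $\cK^\perp$ of fixed small radius there is exactly one $\phi$ for which $u=W+\phi$ solves
\begin{equation}\label{proj}
-\Delta u-f(u)-\e u=\Xi=\sum_i\Xi_i,\qquad\Xi_i=\sum_{j=0}^Nc_i^jf'(U_i)Z_i^j,
\end{equation}
with some constants $c_i^j$. It is $C^1$ in the parameters $(\de_i,\xi_i)$, and $\|\phi\|+\sum|c_i^j|\lesssim\cR$. The function $u$ solves \eqref{BN} if and only if the parameters form a critical point of
\[
F=\frac1\omega\Big(J(W+\phi)-J(v)-\frac kN\int_{\R^N}U_{1,0}^{p+1}\Big).
\]
\end{prop}

\begin{proof}
We first show that $J''(W)$ is uniformly invertible on $\cK^\perp$. It is a compact perturbation of the identity, so an a priori bound suffices. Suppose that $\kappa+\e\to0$ and that $J''(W)\phi_n\to0$ on $\cK^\perp$, with $\phi_n\in\cK^\perp$ and $\|\phi_n\|=1$. We have
\[
f'(W)-f'(u_0)-\sum_if'(U_i)\to0\quad\text{in }L^{N/2}.
\]
Hence $J''(W)PZ_i^j\to0$, and by symmetry $J''(W)\phi_n\to0$ in $H^{-1}$. The weak limit of $\phi_n$ lies in $\ker\cL$, so it is zero. The weak limit of $\de_i^{(N-2)/2}\phi_n(\xi_i+\de_i\,\cdot)$ lies in the kernel of $-\Delta-f'(U_{1,0})$ in $D^{1,2}(\R^N)$. This kernel is spanned by the derivatives of the bubble in its parameters \cite{BE}, so the limit vanishes by orthogonality. Thus $\int f'(W)\phi_n^2\to0$, which contradicts $\|\phi_n\|=1$.

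For small $\phi$ we have $|f'(W+\phi)-f'(W)|_{N/2}\lesssim\|\phi\|^{\min(1,q)}$. The contraction principle and Proposition \ref{error} give $\phi$ and the bounds. The implicit function theorem gives the $C^1$ dependence.

Let $\partial$ be one of $\de_i\partial_{\de_i}$, $\de_i\partial_{\xi_i^j}$, so that $\partial W=-PZ_i^j$ with the corresponding $j$. Differentiating the orthogonality conditions gives $\langle PZ_h^m,\partial\phi\rangle=O(\|\phi\|)$. The equations $\omega\,\partial F=\sum c_h^m\langle PZ_h^m,\partial u\rangle=0$ therefore form an almost diagonal system, which forces $c=0$. The converse is immediate.
\end{proof}

\section{The reduced energy}\label{energy}

Define
\[
E=\frac12\sum_i\mu_i^2H(\xi_i,\xi_i)-\sum_{i<j}\mu_i\mu_jG(\xi_i,\xi_j)+\sum_i\mu_iv(\xi_i)-\e\mathtt b\sum_i\mu_i^q .
\]
Here $\mathtt b=0$ if $N\le5$. If $N\ge6$, $\mathtt b>0$ is the constant defined by $2\omega\mathtt b\mu_i^q=\int_{\R^N}U_i^2$. Note that
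\begin{equation}\label{dE}
\mu_i\partial_{\mu_i}E=\mu_ig_i(\xi_i)-q\e\mathtt b\mu_i^q,\qquad\nabla_{\xi_i}E=\mu_i\nabla g_i(\xi_i).
\end{equation}
Put $\cE=\vartheta\cR+\cR^2+\e\mu^{N/(N-1)}$ if $N\le5$, and $\cE=\vartheta\cR+\cR^2$ if $N\ge6$.

\begin{prop}\label{exp}
For every $i$,
\[
|F-E|+|\mu_i\partial_{\mu_i}(F-E)|+r|\nabla_{\xi_i}(F-E)|\lesssim\cE .
\]
\end{prop}

\begin{proof}
Put $y=x-\xi_i$. Let $\chi$ be a radial cut-off supported in $B_i$, equal to $1$ for $|y|\le r/4$, with $|\nabla\chi|\lesssim1/r$. Let $\mathcal A=\{r/4\le|y|\le r/2\}$. We treat together the two cases
\[
(\partial,X,\iota)=(r\partial_{\xi_i^j},\,re_j,\,0),\qquad(\partial,X,\iota)=(\de_i\partial_{\de_i},\,y,\,1).
\]
With $\cD=X\cdot\nabla+\iota\frac{N-2}2$ we have $\partial U_i=-\cD U_i$. By elliptic regularity, $u=W+\phi$ is $C^2$.

\smallskip\noindent\emph{Step 1: $\omega\,\partial F=-\int\Xi\chi\,\cD u+O(\cE)$.}
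We have $\omega\,\partial F=\int\Xi\,(P\cD U_i+\partial\phi)$. Differentiate the identities $\int f'(U_h)Z_h^m\phi=0$ and integrate by parts. This gives $\int\Xi_h\partial\phi=0$ for $h\ne i$, and $\int\Xi_i\partial\phi=-\int\Xi_i\cD\phi$. Since $u=-U_i+h_i+\phi$ on $B_i$,
\[
\omega\,\partial F+\int\Xi\chi\,\cD u=\int\Xi\,\big(P\cD U_i-\chi\cD U_i+\chi\cD h_i\big)+\int(\chi\Xi-\Xi_i)\,\cD\phi .
\]
As $P$ is an orthogonal projection, $\|P\cD U_i-\chi\cD U_i\|\le|\nabla((1-\chi)\cD U_i)|_2\lesssim\vartheta$. Also $|\chi\cD h_i|_{p+1}\lesssim\vartheta$ by \eqref{h}, and $|\Xi|_*\lesssim\cR$. So the first integral is $O(\vartheta\cR)$. Next, $|\chi\Xi-\Xi_i|\lesssim\cR\mu\de^2(r+|y|)^{-N-2}$, so the second is $O(\cR\kappa^2\vartheta\|\phi\|)$.

\smallskip\noindent\emph{Step 2: the Pohozaev identity.}
For $w\in C^2(B_i)$,
\begin{equation}\label{B}
\int(-\Delta w)\chi\,\cD w=\mathcal B(w):=\int_{\mathcal A}\Big[(\nabla w\cdot\nabla\chi)\,\cD w-\frac12|\nabla w|^2X\cdot\nabla\chi\Big].
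\end{equation}
Hence \eqref{proj} gives
\[
\int\Xi\chi\,\cD u=\mathcal B(u)+\int_{\mathcal A}\Big(\frac{|u|^{p+1}}{p+1}+\frac\e2u^2\Big)X\cdot\nabla\chi+\iota\e\int\chi u^2 .
\]
Let $\Gamma=-\mu_i|y|^{2-N}$ and $w=\Gamma+g_i$. Consider on $\mathcal A$ the norm $|\nabla\cdot|_2+|\cdot|_{p+1}$. By \eqref{h} and \eqref{small}, $w=O(\vartheta)$ and $u-w=O(\cR)$ in this norm. Thus $\mathcal B(u)=\mathcal B(w)+O(\cE)$. The middle integral is $O\big((\vartheta+\cR)^{p+1}+\e r^2(\vartheta+\cR)^2\big)$. This is $O(\cE)$ by \eqref{small}, since $\vartheta^{p+1}=\kappa^2\vartheta^2$. From $|u^2-U_i^2|\lesssim U_i(M+|\phi|)+\phi^2$ on $B_i$ we get in the same way
\[
\e\int\chi u^2=\e\int\chi U_i^2+O(\cE).
\]

\smallskip\noindent\emph{Step 3: the main term.}
We have $\mathcal B(\Gamma)=0$. For $\iota=0$ this follows by parity. For $\iota=1$, \eqref{B} shows that $\mathcal B(\Gamma)$ does not depend on the scale of the cut-off, while it is homogeneous of degree $2-N$ in that scale. Now polarize \eqref{B}, after mollifying $\Gamma$ near its pole. Since $\Delta g_i=\Delta v$ on $B_i$,
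\[
\mathcal B(w)=-\omega\mu_i\,\cD g_i(\xi_i)-\int\Delta v\,\chi\,\cD w .
\]
The last integral is $O\big((M^p+\e M)Mr^N\big)=O(\kappa^2\vartheta^2+\e r^2\vartheta^2)=O(\cE)$. Altogether,
\[
\omega\,\partial F=\omega\mu_i\,\cD g_i(\xi_i)-\iota\e\int\chi U_i^2+O(\cE).
\]
For $N\le5$ we have $\int_\Om U_i^2\lesssim\mu^{N/(N-1)}$. For $N\ge6$ we have $\int_{\R^N}(1-\chi)U_i^2\lesssim r^2\vartheta^2$. Comparing with \eqref{dE} proves both derivative estimates.

\smallskip\noindent\emph{Step 4: the value.}
Replace $(\de_1,\dots,\de_k,r)$ by $(s\de_1,\dots,s\de_k,\sqrt s\,r)$ with $0<s\le1$. This leaves $M$ unchanged, preserves admissibility and multiplies $\kappa$ by $\sqrt s$. Both $F$ and $E$ tend to $0$ as $s\to0$. Integrating the derivative estimate gives $|F-E|\lesssim\int_0^1\cE(s)\,ds/s\lesssim\cE$.
\end{proof}

For the rest of this section let $N\ge6$ and $t=\e^\beta$. Then $1/\beta=N-q(N-1)$ and $\e\le t$. For $a>0$, the energy of a single bubble is described by
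\[
\Psi_a(\lambda,s)=\tfrac12\lambda^2(2s)^{2-N}+a\lambda s-\mathtt b\lambda^q=:I_1+I_2-I_3,\qquad\lambda,s>0 .
\]
The critical point equations are $I_2=(N-2)I_1$ and $qI_3=NI_1$. They have exactly one solution $(\lambda_*(a),s_*(a))$, given by $\lambda_*=\frac{2^{N-1}}{N-2}as_*^{N-1}$ and $s_*^{1/\beta}=c_Na^{q-2}$ with $c_N>0$. At this point $I_1=T(a):=c_N'a^{-4\beta}$ with $c'_N>0$, and
\begin{equation}\label{psi}
\begin{gathered}
\Psi_a(\lambda_*e^{y_1},s_*e^{y_2})=T(a)\psi(y),\\
\psi(y)=e^{2y_1-(N-2)y_2}+(N-2)e^{y_1+y_2}-\tfrac Nqe^{qy_1}.
\end{gathered}
\end{equation}
One computes
\[
\psi(0)=-\tfrac14(N^2-6N+4),\qquad\psi_{22}(0)=(N-1)(N-2),\qquad\det D^2\psi(0)=N(N^2-6N+4).
\]
So $0$ is a non-degenerate local minimum of $\psi$, with a negative value.

\begin{lem}\label{regime}
Let $N\ge6$ and $\xi_i=x_i+s_i\nu(x_i)$, with $s_i\asymp t$, $\mu_i\asymp t^{N-1}$ and $|\xi_i-\xi_j|\gtrsim t$ for $i\ne j$. Then
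\begin{equation}\label{F1}
F=t^N\sum_i\Psi_{a(x_i)}\Big(\frac{\mu_i}{t^{N-1}},\frac{s_i}t\Big)-\sum_{i<j}\mu_i\mu_jG(\xi_i,\xi_j)+o(t^N),
\end{equation}
and the remainder stays $o(t^N)$ after applying $\mu_i\partial_{\mu_i}$ or $s_i\partial_{s_i}$. If moreover all the $x_i$ tend to one point and $\rho:=\min_{i\ne j}|x_i-x_j|\gg t$, then
\begin{equation}\label{F2}
\frac{\nabla_{x_i}F}{\mu_is_i}=\nabla a(x_i)+2N(N-2)\sum_{j\ne i}\mu_js_j\frac{x_i-x_j}{|x_i-x_j|^{N+2}}+o\Big(\frac{t^N}{\rho^{N+1}}\Big)+O(t).
\end{equation}
\end{lem}

\begin{proof}
Take $r=\ell\asymp t$. Then $M\asymp t$, so the parameters are admissible, and $\kappa^{N-2}\asymp\e\de^2\asymp t^N$. Hence $\cE\lesssim t^N\kappa^2|\log\kappa|\lesssim t^{N+2}$. By \eqref{v} and the $C^3$ bound, $v(x+s\nu(x))=sa(x)+O(t^2)$, and the same error bound holds after applying $s\partial_s$ or $\nabla_x$. Now \eqref{F1} follows from Proposition \ref{exp} and Lemma \ref{green}(i). For \eqref{F2} we use Lemma \ref{green}(ii) and (iii), noting that $\mu_i^2s_i^{3-N}+\cE/r\lesssim t^{N+1}$.
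\end{proof}

\section{Critical points of the reduced energy}\label{exist}

The critical points that we need are saddles. We find them by a form of Wa\.zewski's retraction principle.

\begin{lem}\label{waz}
Let $B=\prod_lB^l$ be a finite product of closed Euclidean balls centred at $0$, and let $K$ be a compact subset of a Riemannian manifold. Let $\cF(z,x)$ be $C^1$ near $B\times K$, fix $x^*\in K$, and put $c_0=\min_B\cF(\cdot,x^*)$. Assume that $z_l\cdot\nabla_{z_l}\cF>0$ whenever $z_l\in\partial B^l$, and that one of the following holds:
\begin{itemize}
\item[(a)] $\cF<c_0$ on $B\times\partial K$;
\item[(b)] $K$ has smooth boundary and $\nabla_x\cF$ points strictly into $K$ on $B\times\partial K$.
\end{itemize}
Then $\cF$ has a critical point in $B\times K$ with $\cF\ge c_0$.
\end{lem}

\begin{proof}
Suppose not. Approximate $\nabla\cF$ by a smooth field which satisfies the same strict boundary inequalities, and along which $\cF$ increases at a uniform rate on $\{\cF\ge c_0\}\cap(B\times K)$. The trajectory starting at $(z,x^*)$ cannot leave through $B\times\partial K$. Hence it reaches $\partial B\times K$ in finite time, and then leaves $B\times K$ at once. The exit point is therefore continuous in $z$. Its first component is a retraction of $B$ onto $\partial B$, which is impossible.
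\end{proof}

The next statement serves for both Theorem \ref{T1} and Theorem \ref{T3}. Its data are the following.
\begin{itemize}
\item $D$ is a relatively compact open subset of a submanifold, of positive dimension, of a Euclidean space.
\item $T$ is continuous and positive on $\overline D$, with $T_0:=\min T<\inf_{\partial D}T$.
\item $\psi$ is smooth and has a non-degenerate critical point at $0\in\R^m$, with $\psi(0)<0$.
\end{itemize}
Fix a compact neighbourhood $\mathcal Y$ of $0$ in $(\R^m)^k$ lying in a Morse chart for each variable. For $L,t>0$ set
\[
K=\{x\in\overline D^{\,k}:|x_i-x_j|\ge Lt\text{ for }i\ne j\},\qquad S=\sum_{i<j}\Big(\frac t{|x_i-x_j|}\Big)^N .
\]

\begin{prop}\label{maxmin}
Fix $C_1\ge1$. For every large $L$ there is $\sigma_0>0$ with the following property. Let $t,\sigma\le\sigma_0$, and let $\cF$ be $C^1$ near $\mathcal Y\times K$ and of the form
\begin{gather*}
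\cF=\sum_iT(x_i)\psi(y_i)-I+\mathcal O,\\
C_1^{-1}S\le I\le C_1S,\qquad|\nabla_yI|\le C_1S,\qquad|\mathcal O|+|\nabla_y\mathcal O|\le\sigma .
\end{gather*}
Then $\cF$ has a critical point in $\mathcal Y\times K$. It can be chosen so that $y\to0$, $S\to0$ and $T(x_i)\to T_0$ as $t+\sigma\to0$.
\end{prop}

\begin{proof}
In Morse coordinates, $\psi(y_i)=\psi(0)+|y_i^+|^2-|y_i^-|^2$. We apply Lemma \ref{waz}(a) with $B=\{|y^+|\le L^{1-N}\}$ and the compact set $K'=\{|y^-|\le\eta\}\times K$, where $\eta>0$ is small and fixed. Below, $o(1)$ refers to $t+\sigma\to0$ with $L$ fixed.

Since $S\lesssim L^{-N}$, on $\partial B\times K'$ we have
\[
y^+\cdot\nabla_{y^+}\cF\ge2T_0L^{2-2N}-CL^{1-2N}-o(1)>0 .
\]
As base point take $y^-=0$ and $k$ points at distances of order $\sqrt t$ from each other and from a minimum point of $T$. Then $c_0\ge kT_0\psi(0)-o(1)$.

On $\partial K'$, either $|y^-|=\eta$, or some $x_i\in\partial D$, or $S\ge L^{-N}$. In each case, since $\psi(0)<0$ and $N>2$,
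\[
\cF\le kT_0\psi(0)+CL^{2-2N}-cL^{-N}+o(1)<c_0 .
\]
We obtain a critical point with $\cF\ge c_0$. The equation $\nabla_y\cF=0$ gives $|y|\lesssim S+\sigma$. The inequality $\cF\ge c_0$ then gives
\[
|\psi(0)|\sum_i(T(x_i)-T_0)+C_1^{-1}S\le CS^2+o(1).
\]
For large $L$ the term $CS^2$ is absorbed by the left side, and the limits follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $x_i\in\overline D$ put
\[
\mu_i=t^{N-1}\lambda_*(a(x_i))e^{y_{i1}},\qquad s_i=t\,s_*(a(x_i))e^{y_{i2}} .
\]
By \eqref{psi} and \eqref{F1}, $t^{-N}F$ has the form required in Proposition \ref{maxmin}, with weight $T(a(x))$, with $I=t^{-N}\sum_{i<j}\mu_i\mu_jG(\xi_i,\xi_j)$, and with $\sigma=o(1)$. The bounds on $I$ follow from \eqref{G}, with $C_1$ independent of large $L$. The weight is smallest where $a$ is largest. Propositions \ref{maxmin} and \ref{red} give the solutions, their location and \eqref{rates}.

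The solutions change sign, because they converge weakly to $u_0$, which is positive somewhere, and they contain a negative bubble. For (i), note that $a\not\equiv0$ by unique continuation. So we may assume $\max a>0$ and take $D=\{a>\frac12\max a\}$. For (ii), take a small neighbourhood of $\xi_0$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{T2}(iii)]
Let $\mathsf A=D^2a(\xi_0)$ and $\varsigma=\e^\gamma$, so that $\varsigma^{N+2}=t^N$ and $t\ll\varsigma$. Evaluate $\lambda_*,s_*,T$ at $a(\xi_0)$, and put $c_*=2N(N-2)\lambda_*s_*$. For distinct tangent vectors $\tau_i$ define
\begin{equation}\label{Phi}
\Phi(\tau)=\frac12\sum_i\langle\mathsf A\tau_i,\tau_i\rangle-\frac{c_*}N\sum_{i<j}|\tau_i-\tau_j|^{-N}.
\end{equation}
Let $x_i$ be the boundary point near $\xi_0$ whose tangential projection is $\xi_0+\varsigma\tau_i$. Put $\mu_i=t^{N-1}\lambda_*e^{y_{i1}}$, $s_i=ts_*e^{y_{i2}}$ and $m_i=e^{y_{i1}+y_{i2}}$. By Lemma \ref{regime}, locally uniformly,
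\begin{equation}\label{limgrad}
\frac{\nabla_{y_i}F}{t^N}\to T\nabla\psi(y_i),\qquad
\frac{\nabla_{\tau_i}F}{\lambda_*s_*t^N\varsigma^2}\to m_i\Big[\mathsf A\tau_i+c_*\sum_{j\ne i}m_j\frac{\tau_i-\tau_j}{|\tau_i-\tau_j|^{N+2}}\Big].
\end{equation}
At $y=0$ the second limit is $\nabla_{\tau_i}\Phi$.

Split $\tau_i=\tau_i^-+\tau_i^+$ according to the negative and positive eigenspaces of $\mathsf A$. By assumption the negative one is non-trivial. On $\{\tau^+=0\}$, $\Phi$ tends to $-\infty$ at collisions and at infinity. Let $K$ be a non-empty superlevel set of this restriction at a regular value. It is compact, and the gradient points strictly into it.

Let $B$ be defined by $|y|\le\eta$ and by requiring all the coordinates of the $\tau_i^+$, in an orthonormal eigenbasis of $\mathsf A$, to lie in $[-\eta,\eta]$. Take first $\eta$ and then $\e$ small. By \eqref{limgrad}, condition (b) of Lemma \ref{waz} holds, and $y\cdot\nabla_yF>0$ for $|y|=\eta$. If a coordinate of $\tau_i^+$ equals $\eta$, the corresponding component of $\mathsf A\tau_i$ is positive and that of every $\tau_i-\tau_j$ is non-negative. So the corresponding derivative of $F$ is positive. The case $-\eta$ is symmetric. Lemma \ref{waz} gives a critical point of $F$, and hence the cluster.
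\end{proof}

\section{Necessary conditions}\label{nec}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Let $u_\e$ be a $k$-bubble family over $u_0>0$. If $N\ge6$, assume that it is a cluster at $\xi_0\in\partial\Om$. We pass to subsequences freely.

Minimize $\|u_\e-W\|$ over the parameters $(\de_i',\xi_i')$ with $|\de_i'/\de_i-1|\le\frac12$ and $|\xi_i'-\xi_i|\le\de$. The minimum is $o(1)$ and the bubbles are asymptotically orthogonal, so a minimizer has $\de_i'/\de_i\to1$ and $\xi_i'-\xi_i=o(\de)$. Such a change does not affect the conclusions. We may therefore assume that $u_\e-W\in\cK^\perp$.

Define $r\le\ell$ by
\[
M=\mu\ell^{2-N}+\bar d .
\]
Then $\kappa^{N-2}\asymp\mu^2\ell^{2-N}+\mu\bar d\to0$, and \eqref{adm} holds. By Proposition \ref{red}, the parameters form a critical point of $F$. By \eqref{dE} and Proposition \ref{exp},
\begin{equation}\label{bal}
|\mu_ig_i(\xi_i)-q\e\mathtt b\mu_i^q|+r\mu|\nabla g_i(\xi_i)|\lesssim\cE .
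\end{equation}

\smallskip\noindent\emph{Step 1. We claim that}
\begin{equation}\label{force}
\mu\gtrsim\ell^{N-1},\qquad\nabla g_i(\xi_i)=o(\mu\ell^{1-N}).
\end{equation}
Let $N\le5$. We have $r^{N-1}\le r^{N-2}\bar d\le\mu$. So $r\to0$, and hence $\mu=o(\vartheta)$. Also $\vartheta^2\gtrsim\mu^2\bar d^{\,2-N}+\mu\bar d\gtrsim\mu^{N/(N-1)}$. Thus $\cE=o(\vartheta^2)$, and \eqref{bal} gives $g_i(\xi_i)=o(M)$ and $\nabla g_i(\xi_i)=o(M/r)$. For an index with $d(\xi_i)=\bar d$, Hopf's lemma gives $g_i(\xi_i)\ge c\bar d-C\mu\ell^{2-N}$. Hence $\ell\le\bar d\lesssim\mu\ell^{2-N}$ and $r\asymp\ell$. This proves \eqref{force}, and also
\begin{equation}\label{zero}
g_i(\xi_i)=o(\mu\ell^{2-N})\qquad(N\le5).
\end{equation}

Let $N\ge6$. By \eqref{bal}, $\e\de^2\lesssim\vartheta^2+\cR^2$. Since $\cR^2=o(\vartheta^2+\e\de^2)$, we get $\e\de^2\lesssim\vartheta^2$. As $|\log\de|\le|\log(\e\de^2)|$, it follows that $\cR\lesssim\kappa^{(N+2)/2}|\log\kappa|$ and $\cE\lesssim\kappa^N|\log\kappa|$. Consequently $\mu\de|\nabla g_i(\xi_i)|=o(\kappa^N)$. On the other hand,
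\[
\kappa^N\lesssim(\de/\ell)^N+\mu^{\frac N{N-2}}\lesssim\mu\de(\mu\ell^{1-N}+1).
\]
So $\nabla g_i(\xi_i)=o(\mu\ell^{1-N}+1)$. If $\mu\ell^{1-N}\to0$, this would give $\nabla v(\xi_i)\to0$, contradicting $a(\xi_0)>0$. Again \eqref{force} follows.

\smallskip\noindent\emph{Step 2. We claim that $|\xi_i-\xi_j|/\ell\to\infty$ for $i\ne j$.}
By \eqref{force}, $\ell\to0$. Put two indices in the same group if $|\xi_i-\xi_j|=O(\ell)$. Call the group a boundary group if $d(\xi_i)=O(\ell)$, and an interior group if $d(\xi_i)/\ell\to\infty$.

Dilate a group by $1/\ell$. Its points converge to distinct points $\zeta_j$, of the open half-space in the first case and of $\R^N$ in the second. Let $m_j=\lim\mu_j/\mu>0$ and $w=\lim\ell^{N-1}\mu^{-1}\nabla v(\xi_j)$. The vector $w$ is the same for the whole group. By \eqref{force}, \eqref{G} and Lemma \ref{green}(i), for every $j$ in the group,
\begin{equation}\label{eq}
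\frac w{N-2}=\sum_hm_h\frac{\zeta_j-\bar\zeta_h}{|\zeta_j-\bar\zeta_h|^N}-\sum_{h\ne j}m_h\frac{\zeta_j-\zeta_h}{|\zeta_j-\zeta_h|^N}.
\end{equation}
The sums run over the group, and the first one is absent for an interior group.

Suppose that an interior group has at least two points. Choose a direction in which they have distinct projections. At the two extreme points, the right side of \eqref{eq} has components of opposite signs in that direction, which is impossible. So an interior group has one point, and $w=0$.

For a boundary group, $w$ is normal. We have $|\zeta_j-\bar\zeta_h|>|\zeta_j-\zeta_h|$. Hence the tangential part of \eqref{eq}, at a point which is extreme in a tangential direction, shows that all the points lie on one normal line. Suppose that there are at least two. The normal component of the first sum is then larger at the lowest point than at the highest. That of the second sum is negative at the lowest point and positive at the highest. This contradicts \eqref{eq}. So a boundary group also has one point, and $w\ne0$.

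This proves the claim. It follows that $\ell=d(\xi_i)$ for some $i$. For that index $w\ne0$, so $\mu\asymp\ell^{N-1}$.

\smallskip\noindent\emph{Step 3. Proof of (i).}
By Step 2, for any index with $d(\xi_i)\asymp\ell$,
\begin{equation}\label{pos}
g_i(\xi_i)=v(\xi_i)+\mu_iH(\xi_i,\xi_i)+o(\mu\ell^{2-N})\asymp\mu\ell^{2-N}.
\end{equation}
For $N\le5$ this contradicts \eqref{zero}.

\smallskip\noindent\emph{Step 4. Proof of (ii).}
Let $N\ge6$. Since $\mu\asymp\ell^{N-1}$ and $\nabla v(\xi_i)\to a(\xi_0)\nu(\xi_0)\ne0$, every group has $w\ne0$. So $s_i=d(\xi_i)\asymp\ell$ for all $i$, and $\vartheta^2\asymp\ell^N$. Now \eqref{bal} and \eqref{pos} give $\e\mu^q\asymp\ell^N$, that is, $\ell\asymp t$.

Lemma \ref{regime} therefore applies, with $\rho\gg t$. By \eqref{F1} and \eqref{G}, $(\mu_i/t^{N-1},s_i/t)$ converges to the unique critical point of $\Psi_{a(\xi_0)}$. This is \eqref{rates}.

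If $k\ge2$, take a pair of points $x_i$ at distance $\rho$, together with all the $x_j$ at distance $O(\rho)$ from them. Choose a tangent direction in which the rescaled limits of these points have distinct projections. Subtract the equations $\nabla_{x_i}F=0$ for the two extreme points. By \eqref{F2}, and because $\nabla a$ is Lipschitz,
\[
t^N\rho^{-N-1}\lesssim\rho+t\lesssim\rho .
\]
Hence $\rho\gtrsim\varsigma=\e^\gamma$. For every $k\ge1$, \eqref{F2} now gives $|\nabla a(x_i)|\lesssim\varsigma$. In particular $\nabla a(\xi_0)=0$.

\smallskip\noindent\emph{Step 5. Necessity in (iii).}
If $\xi_0$ is non-degenerate, the last bound gives $|x_i-\xi_0|\lesssim\varsigma$. The vectors $(x_i-\xi_0)/\varsigma$ converge to distinct tangent vectors $\tau_i$. By \eqref{F2}, these form a critical point of the function $\Phi$ in \eqref{Phi}. The identity $\tau\cdot\nabla\Phi=0$ reads
\[
\sum_i\langle\mathsf A\tau_i,\tau_i\rangle=-c_*\sum_{i<j}|\tau_i-\tau_j|^{-N}<0 .
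\]
So $\mathsf A$ has a negative eigenvalue, and $\xi_0$ is not a local minimum.
\end{proof}

\section{Clusters in dimensions three, four and five}\label{low}

Let $N\in\{3,4,5\}$, so that $f\in C^{2,1/3}_{\rm loc}$. We will arrange that $a$ has a local maximum with value zero. The term $\e\dot v$ in \eqref{v} then sets the scale of the cluster.

\begin{prop}\label{domain}
Let $Q$ be a quadratic form on $\R^{N-1}$. There are a smooth bounded domain $\Om$, a non-degenerate $u_0$, a point $\xi_0\in\partial\Om$ and constants $\theta,c>0$ such that, in Cartesian coordinates $(x',x_N)$ centred at $\xi_0$ with $e_N=\nu(\xi_0)$,
\[
a=-\theta Q(x')+o(|x'|^2),\qquad\partial_\nu\dot v(\xi_0)=-c .
\]
\end{prop}

\begin{proof}
For a function $w$, let $j(w)$ be the Taylor polynomial of order two at $\xi_0$ of $\partial_\nu w|_{\partial\Om}$.

\smallskip\noindent\emph{Step 1. A solution with $j(u_0)=0$.}
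By \cite[Proposition A.1]{GLPY}, the positive radial solution of the limit problem in $\{R<|x|<1\}$ is non-degenerate for all $R$ outside a sequence. Fix such an annulus.

Take three hyperplanes through $\{x_1=x_2=0\}$ at angles $\pi/3$, and let $\mathcal S$ be the group generated by the reflections in them. Translate the annulus into the interior of one of the six sectors, far from the origin. Let $\Om_0$ be the union of its six images and the unit ball. Extend the radial solution to a function $w_0$ on $\Om_0$ which is odd under the three reflections and zero in the ball. It is a non-degenerate solution in $\Om_0$.

Join the annuli to the ball by six symmetric segments inside the open sectors. Let $\Om_n\supset\Om_0$ be smooth connected $\mathcal S$-invariant domains such that $\Om_n\setminus\Om_0$ lies within $1/n$ of the segments. A weak limit of a bounded sequence $\phi_n\in H^1_0(\Om_n)$ vanishes almost everywhere outside $\Om_0$, so it lies in $H^1_0(\Om_0)$. For $\e=0$ this has two consequences.
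\begin{itemize}
\item The norm of $J'(w_0)$ on $H^1_0(\Om_n)$ tends to $0$.
\item $J''(w_0)$ is uniformly invertible on $H^1_0(\Om_n)$. Otherwise an almost null unit sequence $\phi_n$ would converge weakly to an element of the kernel in $\Om_0$, hence to $0$. Then $\int f'(w_0)\phi_n^2\to0$, a contradiction.
\end{itemize}
For large $n$, the contraction principle gives a unique solution $u_0$ in $\Om=\Om_n$ near $w_0$, and it is non-degenerate. By uniqueness it is odd under the reflections. At $\xi_0=(0,\dots,0,1)\in\partial\Om$, the polynomial $j(u_0)$ vanishes on three distinct hyperplanes. So it is zero.

\smallskip\noindent\emph{Step 2. Making $\partial_\nu\dot v(\xi_0)$ negative.}
By $W^{2,2N}$ estimates, $\partial_\nu(\cL^{-1}g)(\xi_0)=\int\mathcal Pg$ for bounded $g$, with a non-zero $\mathcal P\in L^1(\Om)$. The zero set of $u_0$ has measure zero by unique continuation. So $\varrho=\mathcal Pu_0$ is not zero.

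Invert $\Om$ about a point $y\notin\overline\Om$. As in Remark \ref{kelvin}, this preserves non-degeneracy and the condition $j(u_0)=0$. Problem \eqref{BN} in the new domain corresponds to $-\Delta u=f(u)+\e|x-y|^{-4}u$ in $\Om$. Hence the new value of $\partial_\nu\dot v$ at the image of $\xi_0$ is
\[
|\xi_0-y|^N\int_\Om\varrho(x)|x-y|^{-4}\,dx .
\]
Suppose that this vanishes for all $y$ in an open set outside $\overline\Om$. Translate so that the set contains $0$. We have $\Delta|x|^{-s}=s(s+2-N)|x|^{-s-2}$, and the coefficient is non-zero for $s\ge4$ because $N\le5$. So $\int\varrho\,|x-y|^{-4-2n}dx=0$ near $y=0$ for all integers $n\ge0$. Differentiating at $y=0$ gives, by induction on the multi-index $\mathbf m$,
\[
\int\varrho\,x^{\mathbf m}|x|^{-4-2n-2|\mathbf m|}\,dx=0 .
\]
Thus $\varrho|x|^{-4}$ is orthogonal to all polynomials in $x/|x|^2$. By the Stone--Weierstrass theorem $\varrho=0$, a contradiction. After an inversion, and possibly a change of sign of $u_0$, we therefore have $j(u_0)=0$ and $\partial_\nu\dot v(\xi_0)<0$.

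\smallskip\noindent\emph{Step 3. A Runge property.}
By unique continuation there is a non-empty open set $\Sigma\subset\partial\Om$, with $\xi_0\notin\overline\Sigma$, on which $a\ne0$. We claim that $j(w)$ takes all values as $w$ ranges over the solutions of $\cL w=0$ with boundary data in $C_c(\Sigma)$.

Let a linear form $\Lambda$ annihilate all these $j(w)$. Define a continuous functional on $C^{1,1/4}(\overline\Om)$ by $\lambda(g)=\Lambda j(\cL^{-1}g)$. On functions which vanish in a fixed neighbourhood of $\xi_0$, local regularity shows that it is continuous in $L^2$. So for $g$ vanishing near $\xi_0$ we have $\lambda(g)=\int\Upsilon g$, with $\Upsilon\in L^2_{\rm loc}(\overline\Om\setminus\{\xi_0\})$.

Let $w$ be smooth, zero near $\xi_0$, and with boundary values supported in $\Sigma$. Applying the hypothesis to $w-\cL^{-1}\cL w$ gives $\int\Upsilon\cL w=0$. Hence $\Upsilon$, extended by zero across $\Sigma$, solves $\cL\Upsilon=0$ in a connected open set and vanishes on an open subset. By unique continuation, $\Upsilon=0$.

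Now let $\pi$ be any polynomial of degree at most two. In the coordinates $(x,s)$ near $\xi_0$, put $w=s\pi+s^2\pi_2+s^3\pi_3$, and choose the smooth functions $\pi_2(x)$ and $\pi_3(x)$ successively so that $\Delta w=O(s^2)$. Cut $w$ off away from $\xi_0$. Then $\cL w\in C^{1,1/3}$ vanishes at $\xi_0$ together with its gradient. So it is a limit in $C^{1,1/4}$ of functions which vanish near $\xi_0$. Therefore $\Lambda\pi=\lambda(\cL w)=0$, and the claim follows.

\smallskip\noindent\emph{Step 4. Prescribing the jet.}
Deform $\Om$ by $\mathrm{id}+\sum_l\tau_lX_l$, where the $X_l$ are finitely many smooth fields vanishing near $\xi_0$. The implicit function theorem gives non-degenerate solutions $u_\tau$ in the deformed domains. After pull-back they are $C^1$ in $\tau$ with values in $C^{3,1/4}(\overline\Om)$. The derivative $\partial_{\tau_l}u_\tau$ at $\tau=0$ solves $\cL w=0$ with boundary data $-(X_l\cdot\nu)a$.

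Such data approximate uniformly every element of $C_c(\Sigma)$. By Step 3 we can therefore choose the $X_l$ so that $\tau\mapsto j(u_\tau)$ is a submersion at $0$. Since $j(u_0)=0$, for small $\theta>0$ there is a small $\tau$ with $j(u_\tau)=-\theta Q$. The inequality $\partial_\nu\dot v(\xi_0)<0$ persists by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\zeta=(\zeta',\zeta_N)=(\zeta_1,\zeta'',\zeta_N)$ with $\zeta''\in\R^{N-2}$. For $\eta>0$ let
\[
Q(\zeta')=\zeta_1^2+\eta^2|\zeta''|^2,\qquad b=\tfrac13\big(1+(N-2)\eta^2\big).
\]
For $\lambda_i>0$ and distinct points $\zeta^i$ of the half-space, define
\[
\Theta_\eta=\sum_i\Big[\tfrac12\lambda_i^2(2\zeta^i_N)^{2-N}+\lambda_i\zeta^i_N\big(b(\zeta^i_N)^2-1-Q((\zeta^i)')\big)\Big]-\sum_{i<j}\lambda_i\lambda_jG_0(\zeta^i,\zeta^j).
\]

We first choose $\eta$. Consider
\[
\psi(\lambda,s,z)=\tfrac12\lambda^2(2s)^{2-N}+\lambda s\big(\tfrac13s^2-1-z^2\big).
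\]
For $z=0$ and $0<s<\sqrt3$, its minimum in $\lambda$ is attained at a positive $\lambda$ and equals $-2^{N-3}s^N(1-s^2/3)^2$. This has a non-degenerate minimum at $s^2=3N/(N+4)$. At the resulting point $\psi_{zz}<0$, and the mixed derivatives involving $z$ vanish. So $\psi$ has a non-degenerate critical point with a negative value.

Put $x_i=\eta(\zeta^i)''$, which we restrict to the closed unit ball $\overline D$ of $\R^{N-2}$. With $n_i=1+|x_i|^2$, write
\[
\lambda_i=n_i^{(N+1)/2}\hat\lambda_i,\qquad\zeta^i_N=n_i^{1/2}\hat s_i,\qquad\zeta^i_1=n_i^{1/2}\hat z_i .
\]
Let $y_i$ be the deviation of $(\hat\lambda_i,\hat s_i,\hat z_i)$ from the critical point of $\psi$. The $i$-th bracket in $\Theta_\eta$ equals $n_i^{(N+4)/2}\psi(\hat\lambda_i,\hat s_i,\hat z_i)+O(\eta^2)$. If $|x_i-x_j|\ge L\eta$ with $L$ large, then $G_0(\zeta^i,\zeta^j)\asymp(\eta/|x_i-x_j|)^N$, and its $y$-derivatives obey the same upper bound.

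So $\Theta_\eta$ has the form required in Proposition \ref{maxmin}, with $T(x)=(1+|x|^2)^{(N+4)/2}$, with $\eta$ in place of $t$, and with $\sigma=O(\eta^2)$. Fix $L$, and then fix $\eta\le\sigma_0$ so that $\sigma\le\sigma_0/2$. Then every function which is close enough to $\Theta_\eta$ in $C^1$ on the compact set $\mathcal Y\times K$ has a critical point there.

Now apply Proposition \ref{domain} to this $Q$. The Taylor polynomial of $u_0$ of order three at $\xi_0$ is harmonic, because $p>2$. Its lowest non-zero homogeneous part vanishes on $x_N=0$, and is determined by its normal derivative there. Hence
\[
u_0=\theta x_N\big(bx_N^2-Q(x')\big)+o(|x|^3).
\]
In particular $u_0$ changes sign. Put $t=(c\e/\theta)^{1/2}$. By \eqref{v},
\[
\theta^{-1}t^{-3}v(\xi_0+t\zeta)\to\zeta_N\big(b\zeta_N^2-1-Q(\zeta')\big)\quad\text{in }C^1_{\rm loc}.
\]
Take $\xi_i=\xi_0+t\zeta^i$ and $\mu_i=\theta t^{N+1}\lambda_i$, with $(\lambda_i,\zeta^i)$ in the above compact set. Choose $r=\ell\asymp t$. Then $M\asymp t^3$, so the parameters are admissible, and $\vartheta^2\asymp t^{N+4}$. Moreover $\cR=o(\vartheta)$ and $\e\mu^{N/(N-1)}\asymp t^{N+4+2/(N-1)}$. Hence $\cE=o(t^{N+4})$.

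By Proposition \ref{exp} and Lemma \ref{green}(i), $\theta^{-2}t^{-N-4}F\to\Theta_\eta$ in $C^1$ on that set. So $F$ has a critical point for all small $\e$, and Proposition \ref{red} gives the cluster with the stated rates. The solutions change sign because their weak limit does.
\end{proof}

\end{document}
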